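\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Positive-energy scalar fields can mediate a long-range repulsive force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar force between like masses is usually thought to be repulsive only
if the field is a phantom, with energy unbounded from below. I determine
which sums of Yukawa potentials can be mediated, at linear order, by any
number of conformally coupled scalars with a general first-derivative
Lagrangian on a uniform isotropic background. There are three results.
First, the absence of ghosts and gradient instabilities imposes a single
constraint, that the strengths have a positive sum: the longest-range term
can be repulsive, of infinite range, and stronger than gravity. Second, every
allowed potential is produced by a Lorentz-invariant sigma model with positive
energy, on a background that minimizes the energy at fixed charge. Third, an
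explicit positive-energy model reproduces the whole long-wavelength response of
a phantom, including a finite sound speed, while on no scale do dust
perturbations grow faster than a fixed multiple of the Jeans rate.
\end{abstract}

\maketitle

Light scalar fields coupled to matter appear in many extensions of Einstein's
gravity \cite{def} and in many models of dark energy \cite{gleyzes}. The more
exotic members of this family have gained attention from recent indications
that the dark energy equation of state $w$ was below $-1$ in the past
\cite{desi}. The most direct signature of such fields is a new force. For two
static bodies it is customarily written as a sum of Yukawa terms \cite{adel},
\begin{equation}
V(r)=-G_{N}\frac{M_{1}M_{2}}{r}\Big[1+\sum_{n=1}^{L}\alpha_{n}e^{-m_{n}r}\Big]\,,
\label{eq:yuk}
\end{equation}
with distinct masses $m_{n}\ge0$ and real strengths $\alpha_{n}\neq0$.

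Standard scalars in vacuum give $\alpha_{n}>0$. Amendola \cite{amendola} showed
that a single field with Lagrangian $p(X,\phi)$, $X=-(\partial\phi)^{2}/2$,
coupled to matter through the metric $e^{2\omega(\phi)}g_{\mu\nu}$, gives
\begin{equation}
\tilde{\alpha}=2\omega_{,\phi}^{2}/p_{,X}\,.\label{eq:amendola}
\end{equation}
Since $\rho+p=2Xp_{,X}$, the force is repulsive exactly when $w<-1$. This
mechanism is still in use \cite{quintom}, but $p_{,X}<0$ implies either a
gradient instability or a ghost, which makes the vacuum decay \cite{decay}.
Stable phantoms were found later among theories with second derivatives
\cite{kgb}. In stable Horndeski theories, however, the scalar contribution to
the effective Newton constant is never negative \cite{tsu}. The growth of
structure can be weakened if matter couples to derivatives of the field
\cite{kmm,kase}, and scalar backgrounds can induce forces that oscillate with
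distance \cite{wake}. It has also been noticed, for a gauge field, that in a
medium a negative residue need not signal a ghost \cite{gab}. To my knowledge,
no ghost-free scalar theory with a plain conformal coupling has been shown to
give a repulsive inverse-square law, and the set of possible potentials has
not been determined.

Here we solve both problems for the action ($c=8\pi G_{N}=1$, signature
$-+++$)
\begin{equation}
S=\int d^{4}x\sqrt{-g}\Big[\frac{R}{2}+p(X^{ab},\phi)\Big]
+S_{m}[e^{2\omega(\phi)}g_{\mu\nu}]\,,\label{eq:action}
\end{equation}
where $X^{ab}=-\partial_{\mu}\phi^{a}\partial^{\mu}\phi^{b}/2$ and the number
of fields is arbitrary. As in \cite{amendola}, forces are computed to linear
order in the source and at distances much smaller than the curvature radius.
The scalars can then be studied in flat space, and gravity supplies the first
term of (\ref{eq:yuk}).

We call a background $\bar{\phi}$ a \emph{medium} if, in suitable linear
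coordinates $u$ for the perturbations, the quadratic Lagrangian and the
coupling $\delta\omega=b^{T}u/\sqrt{2}$ have constant coefficients and are
isotropic. The choice of $u$ may depend on time, and spatial rotations may be
accompanied by internal ones. This covers the vacuum, a cosmological
background with its coefficients frozen, and the solids and supersolids of
\cite{dub,solid}. The energy of a Fourier mode is
$(\dot{u}^{\dagger}K\dot{u}+u^{\dagger}Du)/2$, where
\begin{equation}
D(\mathbf{k})=k^{2}G+kC+M\label{eq:D}
\end{equation}
is Hermitian and $G,C$ may depend on the direction of $\mathbf{k}$. Terms of
the Lagrangian that are linear in $\dot{u}$ (gyroscopic terms) enter neither
the energy nor the static equations. We call the medium \emph{healthy} if
$K>0$ and $G>0$, so that there are no ghosts or gradient instabilities.

A static density $\rho$ adds $-\rho\,\delta\omega$ to the Lagrangian, so
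$Du=-b\rho/\sqrt{2}$. Matter moves in the potential $\Phi+\delta\omega$, where
$\Phi=-\rho/2k^{2}$ and
\begin{equation}
\delta\omega=-\tfrac{1}{2}Y(k)\rho\,,\qquad Y(k)=b^{T}D^{-1}b\,.\label{eq:Y}
\end{equation}
The potential (\ref{eq:yuk}) therefore corresponds to
\begin{equation}
Y(k)=\sum_{n}\frac{\alpha_{n}}{k^{2}+m_{n}^{2}}\,.\label{eq:Ysum}
\end{equation}

Let us first derive the necessary conditions. Comparing (\ref{eq:Y}) and
(\ref{eq:Ysum}) as $k\to\infty$ gives, in every healthy medium,
\begin{equation}
\sum_{n}\alpha_{n}=b^{T}G^{-1}b>0\,.\label{eq:sum}
\end{equation}

Suppose next that the medium is \emph{homogeneous}, meaning that $\bar{\phi}$
and the choice of $u$ depend only on time. Then $C=0$, and $G$ is congruent to
the symmetric matrix $p_{ab}=\partial p/\partial X^{ab}$, which for the moment
need only be invertible. The matrix $T=G^{-1}M$ is self-adjoint for the
bilinear form $G$, so its generalized eigenspaces are $G$-orthogonal. Let
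$u_{n}$ be the component of $G^{-1}b$ in the one with eigenvalue $m_{n}^{2}$.
The residues of $Y=b^{T}(k^{2}+T)^{-1}G^{-1}b$ are
\begin{equation}
\alpha_{n}=u_{n}^{T}Gu_{n}\,.\label{eq:inertia}
\end{equation}
The $u_{n}$ with $\alpha_{n}<0$ span a space on which $G$ is negative definite.
Hence there are at most as many repulsive terms as negative eigenvalues of
$p_{ab}$, and none if the medium is healthy. For one field, (\ref{eq:inertia})
reduces to (\ref{eq:amendola}).

Finally, call a healthy medium \emph{passive} if $D>0$ for all $k\neq0$. The
Cauchy--Schwarz inequality gives $Y\ge|b|^{4}/b^{T}Db$, and thus
\begin{equation}
Y(k)>0\quad\mbox{for }0\le k<\infty\,,\label{eq:passive}
\end{equation}
where $Y(0)=+\infty$ is allowed.

We now show that these conditions are sufficient. We first build static
operators with the required $Y$, and then embed them in a covariant theory.
Consider real fields $u$, consisting of singlets and triplets of the rotation
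group, with an isotropic energy density
\begin{equation}
e(u)=\tfrac{1}{2}|\nabla u|^{2}+u^{T}C_{i}\partial_{i}u+\tfrac{1}{2}u^{T}Mu
\label{eq:e}
\end{equation}
and with $b$ along the singlets. Independent sets of fields add their $Y$, and
rescaling $b$ multiplies $Y$ by any positive constant. Two kinds of block will
suffice.

For the first block, let (\ref{eq:Ysum}) obey (\ref{eq:passive}) and
$\sum\alpha_{n}>0$. The ratio of $Y$ to
$Y_{0}=\sum_{n}(k^{2}+m_{n}^{2})^{-1}$ is continuous and positive on
$0\le k\le\infty$, so $Y-\epsilon Y_{0}>0$ for small $\epsilon>0$. Over the
denominator $\prod(k^{2}+m_{n}^{2})$, the numerator of this difference is a
polynomial in $k^{2}$ of degree $L-1$ that is non-negative for real $k$. By
spectral factorization it equals $|f(ik)|^{2}$, with $f$ a real polynomial of
degree $L-1$. Partial fractions then give real numbers $c_{n}$ such that
\begin{align}
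Y&=\Big|\sum_{n}\frac{c_{n}}{m_{n}+ik}\Big|^{2}+\epsilon Y_{0}\nonumber\\
&=\sum_{n,l}\frac{W_{nl}}{(m_{n}+ik)(m_{l}-ik)}\,,\label{eq:factor}
\end{align}
where $W=cc^{T}+\epsilon$ is positive definite. Take $L$ singlets $q$ and $L$
triplets $\boldsymbol{\xi}$, with $b^{T}u=\sum q_{n}$ and
\begin{equation}
2e=\|Nq+\nabla\!\cdot\!\boldsymbol{\xi}\|^{2}+\|N\boldsymbol{\xi}+\nabla q\|^{2}
+\|\nabla\!\times\!\boldsymbol{\xi}\|^{2}.\label{eq:block1}
\end{equation}
Here $N=\mathrm{diag}(m_{n})$ and $\|x\|^{2}=x^{T}W^{-1}x$. This has the form
(\ref{eq:e}) up to a divergence and a constant linear change of fields. The
transverse modes decouple and have positive energy. If $\xi_{\parallel}$ is
the longitudinal component, the combinations
$(q\pm\xi_{\parallel})/\sqrt{2}$ decouple from each other and have
$D_{\pm}^{-1}=(N\pm ik)^{-1}W(N\mp ik)^{-1}$. Each contributes one half of
(\ref{eq:factor}). The block thus has the required $Y$, and $D>0$ for
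$k\neq0$.

The second block is needed for
\begin{equation}
Y=\frac{\alpha_{+}}{k^{2}+m_{+}^{2}}-\frac{\alpha_{-}}{k^{2}+m_{-}^{2}}
=(\alpha_{+}-\alpha_{-})\frac{k^{2}-k_{0}^{2}}{\Pi}\,,\label{eq:pair}
\end{equation}
where $\alpha_{+}>\alpha_{-}>0$, $m_{+}\neq m_{-}$, and
\[
\Pi=(k^{2}+m_{+}^{2})(k^{2}+m_{-}^{2})\,,\quad
k_{0}^{2}=\frac{\alpha_{-}m_{+}^{2}-\alpha_{+}m_{-}^{2}}{\alpha_{+}-\alpha_{-}}\,.
\]
If $k_{0}^{2}<0$ the first block applies. If $k_{0}^{2}=0$ then $m_{-}>0$, and
assigning a small part of $\alpha_{+}$ to a separate canonical field makes
$k_{0}^{2}$ positive. So let $k_{0}>0$, which implies $m_{+}>0$. Take two
singlets $h,\chi$ and one triplet $\boldsymbol{\xi}$, with
$b^{T}u=(\alpha_{+}-\alpha_{-})^{1/2}h$ and
\begin{align}
e={}&\tfrac{1}{2}|\nabla u|^{2}+\tfrac{1}{2}m_{h}^{2}h^{2}+2\kappa k_{0}h\chi
+k_{0}^{2}(\chi^{2}+\boldsymbol{\xi}^{2})\nonumber\\
&+\boldsymbol{\xi}\cdot\nabla(\kappa h+3k_{0}\chi)\,,\label{eq:block2}\\
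\kappa^{2}={}&(m_{+}^{2}+k_{0}^{2})(m_{-}^{2}+k_{0}^{2})/k_{0}^{2}\,,\nonumber\\
m_{h}^{2}={}&\kappa^{2}+m_{+}^{2}+m_{-}^{2}+k_{0}^{2}\,.\nonumber
\end{align}
The transverse modes again decouple and have positive energy. In terms of $h$
and $\chi_{\pm}=(\chi\mp i\xi_{\parallel})/\sqrt{2}$, the remaining non-zero
entries of $D$ are
\begin{gather}
D_{hh}=k^{2}+m_{h}^{2}\,,\qquad D_{\pm\pm}=(k\pm k_{0})(k\pm2k_{0})\,,\nonumber\\
D_{h\pm}=D_{\pm h}=\pm\kappa(k\pm2k_{0})/\sqrt{2}\,.\label{eq:entries}
\end{gather}
By substitution, the solution for a unit source along $h$ is
\begin{equation}
h=\frac{k^{2}-k_{0}^{2}}{\Pi}\,,\qquad
\chi_{\pm}=\mp\frac{\kappa(k\mp k_{0})}{\sqrt{2}\,\Pi}\,,\label{eq:sol}
\end{equation}
which gives (\ref{eq:pair}). The determinant of (\ref{eq:entries}) is
$(k^{2}-4k_{0}^{2})\Pi$, so $D$ is positive for $k>2k_{0}$ and has one negative
eigenvalue for $0<k<2k_{0}$. At $k=2k_{0}$ the null vector is $\chi_{-}$, which
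does not couple to matter. This is why $Y$ has no pole there.

Now take any (\ref{eq:Ysum}) with positive total strength and at least one
negative term. Let $i$ label the positive terms and $j$ the negative ones, and
put $A_{+}=\sum\alpha_{i}$, $A_{-}=\sum|\alpha_{j}|$. Then
\begin{equation}
Y=\sum_{i,j}\alpha_{i}|\alpha_{j}|\left[\frac{1/A_{-}}{k^{2}+m_{i}^{2}}
-\frac{1/A_{+}}{k^{2}+m_{j}^{2}}\right].
\end{equation}
Since $A_{+}>A_{-}$, each term has the form (\ref{eq:pair}), and the static
construction is complete. We note for later use that $k^{2}|D^{-1}b|$ is
bounded in every block, as the expressions for $D_{\pm}^{-1}$ and
(\ref{eq:sol}) show.

With ordinary time derivatives, a negative eigenvalue of $D$ would be a
tachyon. It is harmless if $D$ is the operator seen in a rotating frame. This
is Kelvin's gyroscopic stabilization \cite{kelvin}, which has been studied in
cosmology in \cite{comelli}. The resulting force is akin to that between
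atoms tuned to a band edge of a photonic crystal \cite{douglas}. Choose
$\nu>0$ such that $D\ge-\nu^{2}/2$ for all $\mathbf{k}$, which is possible
because $D\sim k^{2}$ at large $k$. Promote $u$ to a complex multiplet $\Psi$,
and add a ``clock'' $\tau$ and three ``rods'' $\sigma^{i}$ as in
\cite{dub,solid}. All these fields are Lorentz scalars, and $i$ is now an
internal index. The theory is
\begin{align}
p={}&-\tfrac{1}{2}(\partial\tau)^{2}
-\tfrac{1}{2}\sum_{i}(\partial\sigma^{i}+\mathcal{A}^{i})^{2}\nonumber\\
&-\tfrac{1}{2}\partial_{\mu}\Psi^{\dagger}\partial^{\mu}\Psi
-\tfrac{1}{2}\Psi^{\dagger}(M+\nu^{2})\Psi\,,\label{eq:model1}\\
\mathcal{A}_{\mu}^{i}={}&v^{-1}\,\mathrm{Re}\,\Psi^{\dagger}C_{i}\partial_{\mu}\Psi\,,\nonumber\\
\omega={}&2^{-1/2}\,\mathrm{Re}\,(e^{i\nu\tau/v_{0}}\,b^{T}\Psi)\,,\nonumber
\end{align}
with constants $v,v_{0}>0$. It is a sigma model with positive definite
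field-space metric and non-negative potential. On \emph{every} configuration,
therefore, the energy density is non-negative and the characteristics are the
light cones.

The background is $\tau=v_{0}t$, $\sigma^{i}=vx^{i}$, $\Psi=0$. In the absence
of matter, the energy $E$ and the charge $Q=\int\dot{\tau}\,d^{3}x$ are
conserved. Write $\sigma^{i}=vx^{i}+\pi^{i}$ and
$e(\Psi)=e(\mathrm{Re}\Psi)+e(\mathrm{Im}\Psi)$. The cross term
$v\mathcal{A}_{i}^{i}$ in the energy density is the middle term of
(\ref{eq:e}), while $v\partial_{i}\pi^{i}$ integrates to zero. For localized or
periodic perturbations of any amplitude we obtain the exact identity
\begin{align}
&E-\bar{E}-v_{0}(Q-\bar{Q})=\frac{1}{2}\int d^{3}x\Big[(\dot{\tau}-v_{0})^{2}
+|\nabla\tau|^{2}\nonumber\\
&\;+\sum_{i,\mu}(\partial_{\mu}\pi^{i}+\mathcal{A}_{\mu}^{i})^{2}
+|\dot{\Psi}|^{2}+\nu^{2}|\Psi|^{2}+2e(\Psi)\Big].\label{eq:bound}
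\end{align}
The right-hand side is non-negative because $D+\nu^{2}>0$. The background is
thus an absolute minimum of the energy at fixed charge and boundary
conditions, and it cannot decay by itself.

At linear order $\delta\tau$ and $\pi^{i}$ are free massless fields that do not
couple to matter. In terms of $\psi=e^{i\nu t}\Psi$ we have
$\delta\omega=b^{T}\mathrm{Re}\,\psi/\sqrt{2}$ and
\begin{equation}
\ddot{\psi}-2i\nu\dot{\psi}+D\psi=-b\rho/\sqrt{2}\,.\label{eq:psi}
\end{equation}
This is a healthy medium, with $K=G=1$, and its static response is the
prescribed $Y$. It is passive if only the first block is used. Since canonical
fields in vacuum give any set of positive strengths, we have proved that the
potential (\ref{eq:yuk}) is mediated by some healthy medium of the indicated
type \emph{if and only if}
\begin{align}
\mbox{homogeneous:}\quad&\alpha_{n}>0\mbox{ for all }n\,;\label{eq:resA}\\
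\mbox{passive:}\quad&\textstyle\sum\alpha_{n}>0\mbox{ and (\ref{eq:passive}) holds}\,;\label{eq:resB}\\
\mbox{general:}\quad&\textstyle\sum\alpha_{n}>0\,.\label{eq:resC}
\end{align}
This classification is our main result. Eq.~(\ref{eq:resA}) is the familiar
rule. Eq.~(\ref{eq:resB}) already allows a repulsive tail of any strength and
any finite range, provided a shorter-range attraction satisfies
$\alpha_{+}/m_{+}^{2}>\alpha_{-}/m_{-}^{2}$. Eq.~(\ref{eq:resC}) allows an
infinite range too. In particular, every phantom Yukawa force of
\cite{amendola} is reproduced by a positive-energy theory, up to one extra term
whose range can be made as short as we wish.

Infinite-range repulsion has a price, which (\ref{eq:resB}) shows to be
unavoidable. The coupling to matter violates the conservation of $Q$, so
matter can draw on the energy of the clock by exciting the modes with $D<0$.
In contrast with a ghost, these modes occupy a bounded range of $k$ and the
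available energy density is finite. We bound the resulting growth rate below.
We consider in turn static sources, moving sources, cosmological perturbations
and the comparison with Brans--Dicke theory.

\emph{Laboratory limit.} The simplest example has $m_{-}=0$, $m_{+}=m$,
$\alpha_{-}=\alpha_{0}$ and $\alpha_{+}=2\alpha_{0}$, for any $\alpha_{0}>0$.
Then $k_{0}=m$, $\delta\omega=(\alpha_{0}/2)^{1/2}h$, and (\ref{eq:block2})
becomes
\begin{align}
e={}&\tfrac{1}{2}|\nabla u|^{2}+m^{2}(\sqrt{2}h+\chi)^{2}
+m^{2}\boldsymbol{\xi}^{2}\nonumber\\
&+m\,\boldsymbol{\xi}\cdot\nabla(\sqrt{2}h+3\chi)\,.\label{eq:example}
\end{align}
The potential is
\begin{equation}
V(r)=-G_{N}\frac{M_{1}M_{2}}{r}\left[1-\alpha_{0}+2\alpha_{0}e^{-mr}\right],
\label{eq:Vex}
\end{equation}
and for $\alpha_{0}>1$ distant bodies repel. The source is the trace of the
energy-momentum tensor, so the repulsion acts equally on matter and antimatter,
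unlike that due to a vector field.

Since $D$ is singular at $k=2k_{0}$, we should check that the dynamics selects
the static solution (\ref{eq:sol}). Take a smooth localized source and smooth
localized initial data for (\ref{eq:psi}). The difference from the static
solution is a superposition of free waves with frequencies
\begin{equation}
r_{1,2}=-\nu\pm\varpi\,,\qquad\varpi=\sqrt{\nu^{2}+d}\ge\nu/\sqrt{2}\,,
\label{eq:freq}
\end{equation}
where $d(k)$ runs over the eigenvalues of $D$. Their amplitudes are integrable
in $\mathbf{k}$ because $k^{2}|D^{-1}b|$ is bounded. The eigenvalues of an
analytic Hermitian family can be chosen analytic \cite{kato}, and here none is
constant, since all grow as $k^{2}$. By the Riemann--Lebesgue lemma the
difference and its gradient tend to zero at every point as $t\to\infty$.

\emph{Moving sources.} In the example, the lowest frequency (\ref{eq:freq}) is
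of order $k^{2}/\nu$, so the field follows only sources with speed
$\ll k/\nu$. A phantom has instead a finite sound speed. This too can be
reproduced, by a second embedding of (\ref{eq:example}). Keep
$u=(h,\chi,\boldsymbol{\xi})$ real, add one singlet $\eta$, and take
$\omega=(\alpha_{0}/2)^{1/2}h$ with
\begin{align}
p={}&-\frac{1}{2}\Big(1+\frac{4m^{2}\eta^{2}}{v_{0}^{2}}\Big)
\Big(\partial\tau+\frac{4m}{v_{0}}\eta\,\partial\chi\Big)^{2}\nonumber\\
&-\frac{1}{2}\sum_{i}\Big(\partial\sigma^{i}
+\frac{m}{v}\xi_{i}\,\partial(\sqrt{2}h+3\chi)\Big)^{2}\nonumber\\
&-\tfrac{1}{2}(\partial u)^{2}-\tfrac{1}{2}(\partial\eta)^{2}\nonumber\\
&-m^{2}(\sqrt{2}h+\chi)^{2}-m^{2}\boldsymbol{\xi}^{2}\,.\label{eq:model2}
\end{align}
This ten-field sigma model again has a positive metric and a non-negative
potential, although we do not claim an analogue of (\ref{eq:bound}) for it. The
infinite range now follows from an exact symmetry of $p$, namely
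$(h,\chi)\to(h+\epsilon,\chi-\sqrt{2}\epsilon)$. Around $\tau=v_{0}t$,
$\sigma^{i}=vx^{i}$, $u=\eta=0$, the fields $\delta\tau,\pi^{i}$ are free and
the others have the quadratic Lagrangian
\begin{equation}
\tfrac{1}{2}\dot{u}^{2}-e(u)+\tfrac{1}{2}(\dot{\eta}^{2}-|\nabla\eta|^{2})
+2m^{2}\eta^{2}+4m\eta\dot{\chi}\,.\label{eq:L2}
\end{equation}
A static source leaves $\eta=0$, so the potential is still (\ref{eq:Vex}).

All the frequencies are real. This is clear for the transverse modes and for
$k>2m$, where the energy is positive. For the rest set $m=1$, take a time
dependence $e^{-izt}$, and write $s=k^{2}$, $y=z^{2}$, $\zeta=s-y$. The
determinant of the system $(h,\chi,\xi_{\parallel},\eta)$ is the monic quartic
\begin{align}
P(y)={}&(\zeta-4)\left[\zeta(\zeta+2)(\zeta+6)-s(11\zeta+16)\right]\nonumber\\
&-16y\left[(\zeta+2)(\zeta+4)-2s\right].\label{eq:P}
\end{align}
For $0<s<4$ it satisfies
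\begin{align*}
P(0)&=s(s+1)(s-4)^{2}>0\,,\\
P(1)&=s^{4}-11s^{3}+8s^{2}-7s-23<0\,,\\
P(s+2)&=32s^{2}+28s>0\,,\\
P(s+4)&=32(s+1)(s-4)<0\,,
\end{align*}
where the second line uses $s^{4}\le4s^{3}$ and $7s^{3}+7s\ge14s^{2}$. Hence
$P$ has four simple positive roots, three of which exceed $1$. The roots stay
simple at the endpoints: they are $0,\,2,\,9\pm\sqrt{41}$ for $s=0$ and
$0,\,8,\,14\pm2\sqrt{29}$ for $s=4$.

The response to a time-dependent source, $\delta\omega=-Y(z,k)\rho/2$, follows
from Cramer's rule:
\begin{equation}
Y(z,k)=\alpha_{0}\frac{(\zeta-4)[(\zeta+2)^{2}-9s]-16y(\zeta+2)}{P(y)}\,.
\label{eq:Yz}
\end{equation}
For $k,|z|\ll m$ the numerator tends to $-16$ and $P\simeq16s-80y$, so that
\begin{equation}
Y(z,k)\simeq-\frac{\alpha_{0}}{k^{2}-5z^{2}}\,.\label{eq:phantom}
\end{equation}
This is the response of a massless phantom with $\tilde{\alpha}=-\alpha_{0}$
and sound speed $c_{s}^{2}=1/5$. Its origin is seen by putting $h=\varphi$,
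$\chi=-\sqrt{2}\varphi$ in (\ref{eq:L2}) and eliminating the heavy fields to
lowest order in derivatives. One finds $\eta=\sqrt{2}\dot{\varphi}/m$,
$\boldsymbol{\xi}=\sqrt{2}\nabla\varphi/m$ and the Lagrangian
\begin{equation}
-\tfrac{1}{2}\left(5\dot{\varphi}^{2}-|\nabla\varphi|^{2}\right).\label{eq:Leff}
\end{equation}
The field $\eta$ reverses the sign of the time-derivative term, an effect known
in multi-field inflation, where it produces an imaginary sound speed
\cite{imag}. Here $\boldsymbol{\xi}$ reverses the gradient term as well, so the
frequencies stay real. The ghost is confined to low momenta, as in
\cite{lowghost}.

\emph{Cosmological limit.} Let us now make matter dynamical. We first ask
whether it can tap the clock at a rate set by the large mass $m$. For this
purpose we can neglect the expansion and perform the usual Jeans analysis for
dust of mean density $\bar{\rho}$. The equation
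$\ddot{\delta}_{m}=-k^{2}(\Phi+\delta\omega)$ for the density contrast gives
\begin{equation}
-z^{2}=\tfrac{1}{2}\bar{\rho}\left[1+k^{2}Y(z,k)\right].\label{eq:jeans}
\end{equation}
We show that both embeddings obey, for $\mathrm{Im}\,z>0$ and all $k$,
\begin{equation}
k^{2}|Y(z,k)|\le B\,|z|/\mathrm{Im}\,z\label{eq:B}
\end{equation}
with a finite constant $B$. The tool is the inequality
$|r-z|\ge|r|\,|\mathrm{Im}\,z|/|z|$, valid for real $r$.

For (\ref{eq:model1}) we have
$Y(z,k)=\frac{1}{2}\sum_{\pm}b^{T}(D-z^{2}\mp2\nu z)^{-1}b$. Using the roots
(\ref{eq:freq}), each eigenvalue $d\neq0$ satisfies
\[
\frac{1}{|d-z^{2}\mp2\nu z|}\le\frac{|z|}{\mathrm{Im}\,z}\,
\frac{|r_{1}|+|r_{2}|}{2\varpi|d|}\le\frac{|z|}{\mathrm{Im}\,z}\,\frac{\sqrt{2}}{|d|}\,.
\]
Since $b^{T}|D|^{-1}b\le|b||D^{-1}b|$, we can take
$B=\sqrt{2}\,|b|\sup k^{2}|D^{-1}b|$. In the example this is
$\sqrt{6}\,\alpha_{0}$.

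For (\ref{eq:model2}) with $0<s<4$, expand (\ref{eq:Yz}) as
$\sum_{j}R_{j}y_{j}/(y_{j}-z^{2})$ over the roots of $P$. The products
$R_{j}y_{j}$ are continuous on $0\le s\le4$ because the roots are simple, so
$R_{j}$ is bounded for the three upper roots. Since $\sum R_{j}=Y(k)$,
$k^{2}R_{j}$ is bounded for the lowest root too. Then (\ref{eq:B}) follows from
$|y_{j}/(y_{j}-z^{2})|\le|z|/\mathrm{Im}\,z$. For $s>4$, include $\eta$ among
the $u$. We then have $Y(z,k)=b^{T}u$ with $(D-z^{2}-z\Gamma)u=b$, where $D>0$
and $\Gamma$ is Hermitian. Multiplying by $u^{\dagger}/z$ and taking the
imaginary part gives $u^{\dagger}Du\le|b^{T}u|\,|z|/\mathrm{Im}\,z$. Together
with $|b^{T}u|^{2}\le Y(k)\,u^{\dagger}Du$, this yields
$|Y(z,k)|\le Y(k)|z|/\mathrm{Im}\,z$. In both models the isolated values of $k$
left out follow by continuity.

Inserting (\ref{eq:B}) in (\ref{eq:jeans}), we find on all scales
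\begin{equation}
(\mathrm{Im}\,z)^{2}\le|z|\,\mathrm{Im}\,z\le(1+B)\,4\pi G_{N}\bar{\rho}\,.
\label{eq:rate}
\end{equation}
The constant $B$ is unchanged when all the masses and $\nu$ are rescaled
together. However large $m$ is, the growth rate is at most a fixed multiple of
the ordinary Jeans rate.

The model (\ref{eq:model2}) can also be placed in an expanding universe. Take
any Lagrangian $p_{\tau}$ for the clock, and a flat Friedmann solution with
monotonic $\bar{\tau}(t)$, canonical rods $\sigma^{i}=vx^{i}$ and dust. The
scale factor $a$, $\bar{\rho}$ and $\dot{\bar{\tau}}$ are then functions of
$\tau$. In (\ref{eq:model2}) replace $v_{0}$ by $\dot{\bar{\tau}}(\tau)$ and
$v$ by $v/a(\tau)$, and add $p_{\tau}+(\partial\tau)^{2}/2$. Add also a
potential term equal to $\bar{\rho}(\tau)(e^{\omega}-1)$ near $h=0$, which
cancels the homogeneous source. The Friedmann solution with $u=\eta=0$ remains
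exact. The quadratic Lagrangian of $u,\eta$ is $a^{3}$ times (\ref{eq:L2}) with
$\nabla\to\nabla/a$, and the source is the density perturbation on slices of
uniform $\tau$. For $H\ll k/a\ll m$ the reduction (\ref{eq:Leff}) applies. The
quasi-static approximation, used as in \cite{amendola}, then gives
\begin{equation}
\ddot{\delta}_{m}+2H\dot{\delta}_{m}
-4\pi G_{N}\bar{\rho}\,(\mu-\alpha_{0})\,\delta_{m}=0\,,\label{eq:growth}
\end{equation}
where $\mu G_{N}$ is the effective Newton constant in the absence of $u,\eta$.

For a canonical clock with a potential, $\mu=1$ and $w\ge-1$, so there is
repulsion without phantom energy. Alternatively, $p_{\tau}$ can be a kinetic
gravity braiding Lagrangian, which lies outside (\ref{eq:action}). Such
theories have solutions with dust on which $w<-1$ while the kinetic and
gradient coefficients are both positive \cite{kgb}. On any finite time interval
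these strict inequalities survive the addition of rods with small $v$, and
$u,\eta$ have canonical principal parts. The total scalar force, of strength
$\mu-1-\alpha_{0}$, is repulsive for large enough $\alpha_{0}$. Phantom energy
can therefore mediate a long-range repulsion with neither ghosts nor gradient
instabilities.

\emph{Brans--Dicke model.} To first order, the metric $e^{2\omega}g_{\mu\nu}$
has the time potential $\Phi+\delta\omega$ and the space potential
$\Phi-\delta\omega$. For $r\gg1/m$ and $\alpha_{0}<1$, their ratio in our
example is
\begin{equation}
\gamma=\frac{1+\alpha_{0}}{1-\alpha_{0}}>1\,,
\end{equation}
whereas positive sigma models in vacuum give $\gamma\le1$ \cite{def}. The same
linear static field is produced by Brans--Dicke theory with
$\omega_{BD}=-3/2-1/(2\alpha_{0})$, a value in its ghost region. A measurement
of $\gamma>1$ would thus not by itself imply a ghost.

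\emph{Conclusions.} The link between scalar repulsion and a wrong-sign kinetic
term, found in \cite{amendola}, holds for any number of fields as long as their
background is homogeneous. In a general medium only the sum rule
$\sum\alpha_{n}>0$ survives. The health of the theory fixes the sign of the
force as $r\to0$ and leaves its sign at large distances free. We have realized
every potential allowed by the sum rule with positive energy, and given a model
whose long-wavelength perturbations are those of a phantom.

These models are existence proofs and have not been compared with data. They
are effective theories with tuned parameters. The cancellation of the pole at
$k=2k_{0}$ is one such tuning, and the stability of (\ref{eq:model2}) also
relies on the static energy of $\eta$ changing sign at the same $k$. The force
laws are linear results. Their nonlinear corrections are controlled by $1/v$
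and $1/v_{0}$, and for a medium no denser than dark energy we expect them to
matter at accelerations above $H_{0}$. These corrections, the radiative
stability of the tunings and the quantum decay of the medium through its
coupling to matter remain to be studied.

\end{document}
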